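# One representation of a random variable as a Lebesgue integral is nearly optimal for every convex cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagini and Žitković characterized the random variables $\xi=\int_0^1\beta_t\,dt$ with $\beta$ adapted and square integrable, in mean or almost surely, when all martingales are continuous. We treat arbitrary filtrations, separable Banach spaces and convex costs. From the conditional laws of $\xi$ we build a single representation that is optimal, up to an absolute constant in the speed, for all convex costs at once. Its cost is described by the errors of the conditional medians of $\xi$. For real $\xi$ we characterize representability in $L^q(\Omega;L^p(0,1))$ for all $1\le p\le\infty$ and $0\le q\le\infty$. We also address the two questions left open by Biagini and Žitković.

## 1. The problem and previous results

Let $(\Omega,\mathcal F,(\mathcal F_t)_{t\le1},\mathbb P)$ satisfy the usual conditions, and let $(\mathbb X,|\cdot|)$ be a separable Banach space. A *representation* of an $\mathbb X$-valued random variable $\xi$ is a progressive process $\beta$ with
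$$\int_0^1|\beta_t|\,dt<\infty\quad\text{and}\quad\int_0^1\beta_t\,dt=\xi\qquad\text{a.s.}$$
A representation can exist only if $\xi$ is measurable for $\mathcal F_{1-}=\sigma(\bigcup_{t<1}\mathcal F_t)$. **We assume this measurability throughout.**

Write $\|\cdot\|_p$ for the norm of $L^p(0,1)$, and let $1/p+1/p'=1$. Let $\mathcal R(p,q)$ be the set of $\xi$ having a representation with $\|\beta\|_p\in L^q(\mathbb P)$. Here $L^0$ means "finite a.s." For real integrable $\xi$ put
$$M_t=\mathbb E[\xi\mid\mathcal F_t],\qquad \hat\beta_t=M_0+\int_0^t\frac{dM_s}{1-s}\quad(t<1).$$

To my knowledge, the best previous results are the following.

* **The class $\mathcal R(2,2)$.** A real $\xi\in L^2$ belongs to it if and only if $\mathbb E\int_0^1(1-t)^{-1}d[M]_t<\infty$. This is due to Bank, Soner and Voß [1, Lemma 5.4], for general filtrations, and it is the criterion used in the recent paper [7]. Biagini and Žitković [3, Theorem 2.1] prove it when all martingales are continuous, and show that $\hat\beta$ is the unique representation of minimal norm. Quadratic costs with random coefficients are studied in [2].

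* **The class $\mathcal R(2,0)$.** Suppose all martingales are continuous. By [3, Theorem 3.1], $\xi\in\mathcal R(2,0)$ if and only if there *exist* a measure $\mathbb Q\sim\mathbb P$ and a $\mathbb Q$-local martingale $L$ with $L_1=\xi$ and
$$\int_0^1\frac{d[L]_t}{1-t}<\infty\quad\text{a.s.}\tag{1}$$
That paper leaves two questions open. Is there a canonical representation in this class? Does (1) for one such $L$ imply (1) for all of them?

* **Other classes.** Lü, Yong and Zhang [6] prove $\mathcal R(1,q)=L^q$ for $1\le q<\infty$, in a Brownian filtration and when $\mathbb X^*$ has the Radon–Nikodým property. For $1<p<2$ there are sufficient conditions, due to Yong (see [6, Theorem 1.3]) and to [3, Section 4]. Power costs for one particular one-sided target are treated in [4].

## 2. New results

### The construction

Put $h_n=2^{-n}$, $t_n=1-h_n$ and $\mathcal G_n=\mathcal F_{t_n}$. Let $\nu_n$ be a regular conditional law of $\xi$ given $\mathcal G_n$.

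A *forecast* is an $\mathbb X$-valued $(\mathcal G_n)$-adapted sequence $y=(y_n)_{n\ge0}$ with $y_0=0$. It defines the predictable process
$$\beta^y=\sum_{n\ge1}\frac{y_n-y_{n-1}}{h_{n+1}}\,1_{(t_n,t_{n+1}]}.$$
This is a representation whenever $y_n\to\xi$ and $\sum|y_n-y_{n-1}|<\infty$ a.s.

For $\mathbb X=\mathbb R$, let $\theta_n(\alpha)=\inf\{a:\nu_n((-\infty,a])\ge\alpha\}$. Define two forecasts by $m_0=x_0=0$ and, for $n\ge1$,
$$m_n=\theta_n(\tfrac12),\qquad x_n=\text{the point of }[\theta_n(\tfrac14),\theta_n(\tfrac34)]\text{ nearest to }x_{n-1}.$$
Thus $m_n$ is the conditional median, and $x_n$ moves only as far as is needed to enter the conditional interquartile interval. For other spaces $\mathbb X$, the forecasts $m$ and $x$ are defined in Lemma 5.

Our representation is
$$\beta^*:=\beta^x.$$

Let $w$ be the least nonnegative, nondecreasing, concave function on $[0,1]$ with
$$w(h_n)\ge|\xi-m_n|\qquad\text{for all }n\ge0 .$$
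We call the random function $v=w'$ the *speed profile* of $\xi$. Neither $\beta^*$ nor $v$ requires any integrability of $\xi$.

### The main theorem

A *cost* is a convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. Put $I_\Phi(f)=\int_0^1\Phi(|f_t|)\,dt$.

For $[0,\infty]$-valued random variables, write $G\preceq_kF$ if all of the following hold:

* (i) $\|G\|_{L^s}\le s^k\|F\|_{L^s}$ for $1\le s<\infty$;
* (ii) $\mathbb E[G\wedge\lambda]\le9^k\,\mathbb E[F\wedge\lambda]$ for $\lambda>0$;
* (iii) $G<\infty$ a.s. on $\{F<\infty\}$.

**Theorem 1.** *The process $\beta^*$ is always a representation of $\xi$. There is an absolute constant $C$ such that, for every representation $\beta$ and every cost $\Phi$,*
$$I_\Phi(\beta^*/C)\preceq_2I_\Phi(\beta),\qquad I_\Phi(v/C)\preceq_2I_\Phi(\beta),\qquad I_\Phi(\beta^*/C)\preceq_2I_\Phi(v).$$
*One can take $C=144$ for $\mathbb X=\mathbb R$, and $C=1936$ in general.*

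In particular, the same process $\beta^*$ satisfies
$$\mathbb E\int_0^1\Phi(|\beta^*_t|/C)\,dt\le\inf_\beta\mathbb E\int_0^1\Phi(|\beta_t|)\,dt\qquad\text{for every cost }\Phi.$$
No growth condition is imposed, so $u$, $u\log(1+u)$, $u^p$ and $e^u-1$ are all covered. In general no representation achieves this with $C=1$ (Example D).

**Theorem 2.** *Let $1\le p\le\infty$ and $0\le q<\infty$, or let $p=q=\infty$. Then*
$$\xi\in\mathcal R(p,q)\iff\|\beta^*\|_p\in L^q\iff\|v\|_p\in L^q.$$
*For $0<q<\infty$, the $L^q$ norms of $\|\beta^*\|_p$ and $\|v\|_p$, and the infimum of the $L^q$ norm of $\|\beta\|_p$ over all representations, agree within the factor $C\max(q^2,81^{1/q})$.*

*If $p>1$, the three conditions are also equivalent to*
$$\big\|\big(2^{n/p'}|m_n-m_{n-1}|\big)_{n\ge1}\big\|_{\ell^p}\in L^q.\tag{2}$$

For the weakly regular class of [3] this reads
$$\xi\in\mathcal R(2,0)\iff\sum_{n\ge1}\frac{|m_n-m_{n-1}|^2}{1-t_n}<\infty\quad\text{a.s.}$$
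This test is computed under the given measure, in any filtration, with no search over measures or local martingales.

The process $\beta^*$ also supplies a canonical representation for that class, in the following sense: it is explicit, it is square integrable whenever any representation is, and it is minimal up to the constants of Theorem 1. The second question of [3] has a negative answer, even for bounded martingales (Example B).

For $1<p,q<\infty$, the martingale form of the $L^2$ theorem extends as well.

**Theorem 3.** *Let $\xi$ be real and integrable, and let $1<p,q<\infty$. The following are equivalent:*

* *(a) $\xi\in\mathcal R(p,q)$;*
* *(b) $\|\hat\beta\|_p\in L^q$;*
* *(c) $M_0\in L^q$ and $\big(\sum_{n\ge1}2^{n(p-1)}([M]_{t_n}-[M]_{t_{n-1}})^{p/2}\big)^{1/p}\in L^q$.*

*In that case $\hat\beta$ is a representation.*

For $p=2$ the sum in (c) is within a factor $2$ of $\int_0^1(1-t)^{-1}d[M]_t$. So $p=q=2$ gives the criterion of [1, 3].

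The remaining pairs have $q=\infty$ and $p<\infty$. For these we give criteria of a different kind, for real $\xi$, and make no claim about $\beta^*$.

Let $U_n\zeta$ be the conditional essential supremum of $\zeta$ given $\mathcal G_n$, and let $U\zeta$ be its decreasing limit in $n$. For bounded real $\xi$, the map
$$\Gamma u=\max\{U(u+\xi)-\xi,\ U(u-\xi)+\xi\}$$
is monotone on the complete lattice of $[0,\infty]$-valued $\mathcal F_{1-}$-measurable random variables modulo null sets. By the Knaster–Tarski theorem it has a least fixed point $u_*$.

**Theorem 4.** *Let $\xi$ be real. The infima below are over its representations.*

*(a) For $1<p<\infty$,*
$$\inf_\beta\big\|\,\|\beta\|_p^p\,\big\|_{L^\infty}=\sup_{\mathbb Q\sim\mathbb P}\ \inf_\beta\mathbb E^{\mathbb Q}\|\beta\|_p^p .$$
*Moreover, $\xi\in\mathcal R(p,\infty)$ if and only if $\xi\in\mathcal R(p,p)$ under every $\mathbb Q\sim\mathbb P$.*

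*(b) For bounded $\xi$,*
$$\inf_\beta\big\|\,\|\beta\|_1\big\|_{L^\infty}=\big\||\xi|+u_*\big\|_{L^\infty}.$$
*Hence $\xi\in\mathcal R(1,\infty)$ if and only if $\xi$ and $u_*$ are bounded.*

### Borrowed ideas

Replacing means by medians goes back to John and Strömberg in harmonic analysis. The majority-ball median of Lemma 5 is in the spirit of Nemirovski and Yudin. Concave majorants and truncation are standard in real interpolation, and the use of the decay of $\xi-M_t$ as a measure of smoothness is surveyed in [5]. Lemma 6 combines the arguments of Garsia–Neveu and Lenglart. Theorem 4(b) adapts Rosenthal's transfinite oscillations [8].

## 3. Proof of Theorem 1

### 3.1 Two properties of the forecasts

Write $B(b,\rho)$ for a closed ball. Call a forecast $z$ *$K$-central* if a.s., for all $n\ge1$, $b\in\mathbb X$ and $\rho\ge0$,
$$\nu_n(B(b,\rho))>\tfrac34\ \Longrightarrow\ |z_n-b|\le K\rho .$$

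**Lemma 5.** *There are $K$-central forecasts $m$ and $x$ such that, for $n\ge1$,*
$$\int\big(|b-x_{n-1}|-|b-x_n|\big)\,\nu_n(db)\ge\tfrac14|x_n-x_{n-1}|.\tag{3}$$
*For $\mathbb X=\mathbb R$ the forecasts of Section 2 have these properties with $K=1$. In general $K=15$ works. Every central forecast converges to $\xi$ a.s.*

*Proof.* Put $d=|x_n-x_{n-1}|$. The integrand in (3) is always at least $-d$, and (3) is trivial if $d=0$.

*The real case.* We have $\nu_n((-\infty,\theta_n(\alpha)])\ge\alpha$ and $\nu_n([\theta_n(\alpha),\infty))\ge1-\alpha$. An interval of mass greater than $3/4$ therefore contains $[\theta_n(\frac14),\theta_n(\frac34)]$. This gives $1$-centrality. If $d>0$, the integrand in (3) equals $d$ on a half-line of mass at least $3/4$, so the integral is at least $d/2$.

*The general case.* Enumerate the balls with centre in a fixed countable dense set and positive rational radius. Call a ball *heavy* if its $\nu_n$-mass exceeds $3/4$. Let $R_n$ be the infimum of the radii of the enumerated heavy balls. It is finite and $\mathcal G_n$-measurable, and every heavy ball has radius at least $R_n$.

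On $\{R_n>0\}$, let $m_n$ be the centre of the first enumerated heavy ball of radius at most $2R_n$.

On $\{R_n=0\}$, let $c_k$ be the centre of the first enumerated heavy ball of radius at most $1/k$. Heavy balls intersect, so $|c_k-c_l|\le1/k+1/l$. Put $m_n=\lim c_k$. Then $B(m_n,2/k)$ is heavy for every $k$.

In both cases $\nu_n(B(m_n,2R_n))\ge3/4$. Define
$$x_n=\begin{cases}m_n&\text{if }|x_{n-1}-m_n|>12R_n,\\ x_{n-1}&\text{otherwise.}\end{cases}$$

A heavy ball $B(b,\rho)$ meets $B(m_n,2R_n)$ and has $\rho\ge R_n$. Hence $|m_n-b|\le3\rho$ and $|x_n-b|\le15\rho$. If $d>0$, the integrand in (3) is at least $d-4R_n\ge2d/3$ on $B(m_n,2R_n)$. So the integral is at least $\frac34\cdot\frac23d-\frac14d=\frac14d$.

*Convergence.* By Lévy's zero–one law, $\nu_n(B)\to1$ a.s. on $\{\xi\in B\}$ for each enumerated ball $B$. So a $K$-central forecast $z$ satisfies $\limsup|z_n-\xi|\le(K+1)\rho$ a.s. for every rational $\rho>0$. ∎

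### 3.2 A domination lemma

For $j\ge1$ and an event $A$, define the stopping time
$$\sigma=\sigma(j,A)=\inf\{n\ge j:\ \mathbb P(A^c\mid\mathcal G_n)>\tfrac18\}.$$
Let $(a_n)_{n\ge1}$ be adapted with values in $[0,\infty)$. Let $F$ be $\mathcal F_{1-}$-measurable with values in $[0,\infty]$. We say that *$F$ dominates $(a_n)$* if
$$\mathbb E\sum_{j\le n<\sigma(j,A)}a_n\le\mathbb E[1_AF]\qquad\text{for all }j\text{ and }A.\tag{4}$$

**Lemma 6.** *Suppose $F$ dominates $(a_n)$, and let $S=\sum_na_n$. Then every convex combination $G$ of $S$ and $F$ satisfies $G\preceq_1F$.*

*Proof.* We have $G\wedge\lambda\le S\wedge\lambda+F\wedge\lambda$. So it suffices to prove (i)–(iii) for $S$, with the constant $8$ in (ii).

(i) If $A\in\mathcal G_j$, then $\sigma=\infty$ on $A$ and $\sigma=j$ off $A$. Thus (4) reads
$$\mathbb E\Big[1_A\sum_{n\ge j}a_n\Big]\le\mathbb E[1_AF].$$
Taking $A=\Omega$ and $j=1$ gives the case $s=1$.

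Now take for $A$ the event that the partial sums first exceed $\lambda$ at time $j$, and sum over $j$. This gives $\mathbb E(S-\lambda)^+\le\mathbb E[F;S>\lambda]$. For $s>1$ and $Z=S\wedge N$,
$$\mathbb EZ^s=s(s-1)\int_0^N\mathbb E(Z-\lambda)^+\lambda^{s-2}\,d\lambda\le s\,\mathbb E[FZ^{s-1}].$$
Apply Hölder's inequality and let $N\to\infty$.

(ii) Take $j=1$ and $A=\{F\le\lambda\}$. Doob's inequality gives $\mathbb P(\sigma<\infty)\le8\,\mathbb P(F>\lambda)$. Therefore
$$\mathbb E[S\wedge\lambda]\le\lambda\,\mathbb P(\sigma<\infty)+\mathbb E[F;F\le\lambda]\le8\,\mathbb E[F\wedge\lambda].$$

(iii) Keep $A=\{F\le\lambda\}$. For every $j$, the sum in (4) is finite a.s. By Lévy's zero–one law, at almost every point of $A$ we have $\sigma(j,A)=\infty$ for some $j$. Hence $S<\infty$ a.s. on $A$. Let $\lambda\to\infty$. ∎

### 3.3 The error functional of a forecast

Every cost can be written as
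$$\Phi(u)=\int_{[0,\infty)}(u-r)^+\,\mu(dr),$$
where $\mu$ is the locally finite measure with $\mu([0,r])=\Phi'(r+)$. For a forecast $y$ define
$$\eta^y(r)=\sup_{n\ge0}\big(|\xi-y_n|-rh_n\big)^+,\qquad J_\Phi(y)=\int\eta^y(r)\,\mu(dr).$$

Let $\beta$ be a representation and $y_n=\int_0^{t_n}\beta_t\,dt$. Then $|\xi-y_n|-rh_n\le\int_{t_n}^1(|\beta_t|-r)\,dt$, so $\eta^y(r)\le\int_0^1(|\beta_t|-r)^+dt$. For this forecast, therefore,
$$J_\Phi(y)\le I_\Phi(\beta).\tag{5}$$

Next consider $m$. By minimality, $w(h)\le\eta^m(r)+rh$ for all $r\ge0$. Since $m_n\to\xi$, we have $\eta^m(r)\to0$ as $r\to\infty$. Thus $w(0+)=0$ and $w(h)=\int_0^hv$. As $v$ is nonincreasing,
$$\int_0^1(v-r)^+=\max_{0\le h\le1}\big(w(h)-rh\big)=\eta^m(r).$$
In the last equality, "$\le$" is the minimality bound, and "$\ge$" follows from $w(h_n)\ge|\xi-m_n|$. Integrating in $r$ gives
$$J_\Phi(m)=I_\Phi(v).\tag{6}$$

The next lemma shows that central forecasts have nearly the smallest errors. The one after it shows that, under (3), the cost of moving is controlled by the errors.

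**Lemma 7.** *Let $z$ be $K$-central, $c=8K+1$ and $\Psi(u)=\Phi(u/c)$. Then $J_\Psi(z)\preceq_1J_\Phi(y)$ for every forecast $y$.*

*Proof.* Put
$$u_n(r)=\big(|z_n-y_n|/K-rh_n\big)^+,\qquad S_n=\tfrac18\int\max_{0\le k\le n}u_k(r)\,\mu(dr).$$
Then $S_0=0$. Each $S_n$ is finite, because its integrand is bounded and compactly supported in $r$. We claim that $J_\Phi(y)$ dominates $a_n=S_n-S_{n-1}$.

Fix $j$, $A$, $r\ge0$ and $\lambda>0$. On $\{u_n(r)>\lambda\}$ we have $|z_n-y_n|>K(rh_n+\lambda)$. Centrality then gives $\nu_n(B(y_n,rh_n+\lambda))\le3/4$, and hence
$$\mathbb P(\eta^y(r)>\lambda\mid\mathcal G_n)\ge\tfrac14 .$$
If also $j\le n<\sigma$, it follows that
$$\mathbb P(A\cap\{\eta^y(r)>\lambda\}\mid\mathcal G_n)\ge\tfrac18.$$
By Doob's inequality, with $\sup\emptyset=0$,
$$\mathbb P\Big(\sup_{j\le n<\sigma}u_n(r)>\lambda\Big)\le8\,\mathbb P\big(A\cap\{\eta^y(r)>\lambda\}\big).$$
Integrating with respect to $d\lambda\,\mu(dr)$ gives
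$$\mathbb E\sum_{j\le n<\sigma}a_n\le\tfrac18\,\mathbb E\int\sup_{j\le n<\sigma}u_n(r)\,\mu(dr)\le\mathbb E[1_AJ_\Phi(y)].$$
This proves the claim.

Since $c\ge K+1$, the triangle inequality gives $\eta^z(cr)\le\eta^y(r)+K\sup_nu_n(r)$. Therefore
$$J_\Psi(z)=\frac1c\int\eta^z(cr)\,\mu(dr)\le\frac{J_\Phi(y)+8KS_\infty}{1+8K}.$$
Now apply Lemma 6. ∎

**Lemma 8.** *For every cost $\Phi$, we have $I_\Phi(\beta^*/16)\preceq_1J_\Phi(x)$.*

*Proof.* Put $d_n=|x_n-x_{n-1}|$. Then $I_\Phi(\beta^*/16)=\sum_{n\ge1}a_n$, where
$$a_n=h_{n+1}\Phi\Big(\frac{d_n}{16h_{n+1}}\Big)=\frac1{16}\int(d_n-8rh_n)^+\,\mu(dr).$$
By Lemma 6 and Tonelli's theorem, it suffices to prove the following for fixed $j$, $A$ and $r$, with $\eta=\eta^x(r)$:
$$\mathbb E\sum_{j\le n<\sigma}(d_n-8rh_n)^+\le16\,\mathbb E[1_A\eta].\tag{7}$$
We may assume that the right side is finite.

Let $\tau=\inf\{n\ge j:d_n>7rh_n\}$. The terms of (7) with $n<\tau$ vanish. For every $n\ge1$,
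$$d_n\le|\xi-x_n|+|\xi-x_{n-1}|\le3rh_n+2\eta.$$
So on $\{\tau<\infty\}$ we have $2rh_\tau\le\eta$, and therefore
$$|\xi-x_n|\le rh_n+\eta\le2\eta\qquad\text{for all }n\ge\tau-1.\tag{8}$$

Let $D_n=|\xi-x_{n-1}|-|\xi-x_n|$ and $H_n=\{\tau\le n<\sigma\}\in\mathcal G_n$. Since $|D_n|\le d_n$ and $d_n$ is $\mathcal G_n$-measurable, conditional expectations of $D_n$ given $\mathcal G_n$ are well defined. On $H_n$, (3) gives
$$\mathbb E[1_AD_n\mid\mathcal G_n]\ge\tfrac14d_n-d_n\,\mathbb P(A^c\mid\mathcal G_n)\ge\tfrac18d_n .$$
By (8), $1_A1_{H_n}D_n$ is integrable. Hence, for every $N$,
$$\tfrac18\,\mathbb E\sum_{n\le N}1_{H_n}d_n\le\mathbb E\Big[1_A\sum_{n\le N}1_{H_n}D_n\Big]\le2\,\mathbb E[1_A\eta].$$
The last inequality holds because the inner sum is either empty or telescopes to at most $|\xi-x_{\tau-1}|\le2\eta$. Letting $N\to\infty$ proves (7). ∎

### 3.4 Conclusion

First take $\Phi(u)=u$, so that $\mu=\delta_0$. Then $J_\Phi(x)=\sup_n|\xi-x_n|$, which is finite because $x_n\to\xi$. By Lemma 8 and (iii), $\|\beta^*\|_1<\infty$ a.s. Hence $\beta^*$ is a representation.

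Now let $\Phi$ be any cost. Put $c=8K+1$, $C=16c$ and $\Psi=\Phi(\cdot/c)$. For every forecast $y$, Lemmas 7 and 8 and identity (6) give
$$I_\Phi(\beta^*/C)=I_\Psi(\beta^*/16)\preceq_1J_\Psi(x)\preceq_1J_\Phi(y),$$
$$I_\Phi(v/C)\le J_\Psi(m)\preceq_1J_\Phi(y).$$
Two relations $\preceq_1$ compose to $\preceq_2$. Choosing $y$ as in (5) gives the first two relations of the theorem. Choosing $y=m$ and using (6) gives the third. Finally, $K=1$ gives $C=144$ and $K=15$ gives $C=1936$. ∎

## 4. Proof of Theorem 2

Let $(f,g)$ be any of the pairs $(\beta^*,\beta)$, $(v,\beta)$, $(\beta^*,v)$, where $\beta$ is a representation.

*The case $p<\infty$.* Take $\Phi(u)=u^p$ and $s=q/p$. If $s\ge1$, use (i) and $s^{2/p}\le q^2$. If $0<s<1$, use (ii) and the identity
$$a^s=s(1-s)\int_0^\infty(a\wedge\lambda)\lambda^{s-2}\,d\lambda.$$
In both cases
$$\big\|\,\|f\|_p\big\|_{L^q}\le C\max(q^2,81^{1/q})\,\big\|\,\|g\|_p\big\|_{L^q}.\tag{9}$$
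For $q=0$, use (iii).

*The case $p=\infty$.* Take $\Phi(u)=(u-r)^+$. Divide (ii) by $\lambda$ and let $\lambda\downarrow0$. This gives
$$\mathbb P(\|f\|_\infty>Cr)\le81\,\mathbb P(\|g\|_\infty>r)\qquad(r\ge0).$$
This implies (9), and it also covers $q=0$ and $q=\infty$.

Since $\beta^*$ is itself a representation, the equivalences and the norm comparison follow.

*Condition (2).* Let $p>1$ and $b_k=\|v\|_{L^p(h_{k+1},h_k)}$. By Hölder's inequality,
$$2^{n/p'}|\xi-m_n|\le2^{n/p'}\int_0^{h_n}v\le\sum_{i\ge0}2^{-i/p'}b_{n+i}.$$
Therefore
$$\big\|\big(2^{n/p'}|\xi-m_n|\big)_{n\ge0}\big\|_{\ell^p}\le\frac{\|v\|_p}{1-2^{-1/p'}}.\tag{10}$$
By the triangle inequality, $\|v\|_p\in L^q$ implies (2).

Conversely, every forecast satisfies
$$\|\beta^y\|_p=2^{1/p'}\big\|\big(2^{n/p'}|y_n-y_{n-1}|\big)_{n\ge1}\big\|_{\ell^p}.\tag{11}$$
So under (2), $\beta^m$ is a representation with $\|\beta^m\|_p\in L^q$. ∎

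## 5. Proof of Theorem 3

We use the following special case of a theorem of Veraar and Yaroslavtsev [9, Theorem 1.1].

> Let $1<p,q<\infty$, and let $N^n$, $n\ge0$, be real càdlàg martingales on $[0,1]$ starting at $0$. Then the $L^q(\Omega;\ell^p)$ norms of $(N_1^n)_n$, $(\sup_t|N^n_t|)_n$ and $([N^n]_1^{1/2})_n$ are comparable, with constants depending only on $p$ and $q$.

Apply it to $2^{n/p'}(M_{t\wedge t_n}-M_{t\wedge t_{n-1}})$. It shows that (c) is equivalent to
$$M_0\in L^q\quad\text{and}\quad\big(2^{n/p'}(M_{t_n}-M_{t_{n-1}})\big)_{n\ge1}\in L^q(\Omega;\ell^p).\tag{12}$$

**(c)⇒(a).** Take $y_n=M_{t_n}$ for $n\ge1$. Then $y_n\to\xi$, and (11) and (12) give (a).

**(a)⇒(c).** By Theorem 2 and (10), the variables $f_n=2^{n/p'}(\xi-m_n)$, $n\ge0$, form an element of $L^q(\Omega;\ell^p)$. In particular $\xi=f_0\in L^q$.

Let $N^n_t=\mathbb E[f_n\mid\mathcal F_t]-\mathbb E[f_n\mid\mathcal F_0]$. For $t\ge t_n$ we have $N_1^n-N_t^n=2^{n/p'}(\xi-M_t)$. By the quoted theorem, the variables
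$$g_n=2^{n/p'}\sup_{t\ge t_n}|\xi-M_t|$$
also form an element of $L^q(\Omega;\ell^p)$. This implies (12).

**(a)⇒(b).** Put $e_t=(M_t-\xi)/(1-t)$. Then $\int_{t_n}^{t_{n+1}}|e_t|^p\,dt\le2^{p-1}g_n^p$, so $\|e\|_p\in L^q$. Integration by parts gives
$$\hat\beta_t=\frac{M_t}{1-t}-\int_0^t\frac{M_s}{(1-s)^2}\,ds=\xi+e_t-\int_0^t\frac{e_s}{1-s}\,ds .$$
By the dual Hardy inequality, $\|\hat\beta\|_p\le|\xi|+(1+p)\|e\|_p$.

**(b)⇒(a).** Integration by parts gives $\int_0^t\hat\beta_s\,ds=M_t-(1-t)\hat\beta_t$. Since $\hat\beta$ has integrable paths, $\liminf_{t\uparrow1}(1-t)|\hat\beta_t|=0$. Also $M_t\to\xi$ as $t\uparrow1$. Hence $\int_0^1\hat\beta_s\,ds=\xi$. ∎

## 6. Proof of Theorem 4

**(a)** Put $c(\mathbb Q)=\inf_\beta\mathbb E^{\mathbb Q}\|\beta\|_p^p$ and $\kappa=\sup_{\mathbb Q\sim\mathbb P}c(\mathbb Q)$. The inequality "$\ge$" in the stated identity is clear.

Suppose $\kappa=\infty$. Choose $\mathbb Q_k$ with $c(\mathbb Q_k)\ge4^k$, and let $\mathbb Q=\sum_{k\ge1}2^{-k}\mathbb Q_k$. Then $c(\mathbb Q)\ge2^k$ for every $k$, so $\xi\notin\mathcal R(p,p)$ under $\mathbb Q$. Both assertions hold in this case.

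It remains to show that, if $\kappa<\infty$, some representation has $\|\beta\|_p^p\le\kappa$ a.s. Consider the nonempty convex set
$$\mathcal C=\{f\in L^1(\mathbb P):\ f\ge\|\beta\|_p^p\text{ for some representation }\beta\}.$$

This set is closed. Indeed, let $f_k\to f$ in $L^1$ with $f_k\ge\|\beta^k\|_p^p$. The $\beta^k$ are bounded in the reflexive space of progressive processes in $L^p(dt\otimes\mathbb P)$. By Mazur's lemma, convex combinations of their tails converge in norm to some $\beta$. This $\beta$ is a representation, and convexity gives $f\ge\|\beta\|_p^p$.

Suppose the constant $\kappa$ is not in $\mathcal C$. By the Hahn–Banach theorem there is $g\in L^\infty$ with
$$\kappa\,\mathbb Eg<\inf_{f\in\mathcal C}\mathbb E[gf].$$
Since $\mathcal C+L^1_+\subset\mathcal C$, we have $g\ge0$. Since $\mathcal C\subset L^1_+$, the strict inequality persists for $g+\varepsilon$ with $\varepsilon>0$ small.

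Let $\mathbb Q$ have density proportional to $g+\varepsilon$. Then $L^1(\mathbb Q)=L^1(\mathbb P)$, so $c(\mathbb Q)=\inf_{f\in\mathcal C}\mathbb E^{\mathbb Q}f>\kappa$. This contradicts the definition of $\kappa$.

**(b)** Always $U\zeta\ge\zeta$. Equality holds if $\zeta$ is the decreasing limit of an adapted sequence $(\zeta_n)$, because then $U_n\zeta\le\zeta_n$.

Let $\beta$ be a representation with $\|\beta\|_1\le\lambda$, and put $u=\lambda-\|\beta\|_1\ge0$. The two variables
$$u\pm\xi=\lambda-\int_0^1(|\beta_t|\mp\beta_t)\,dt$$
are decreasing limits of adapted sequences. Hence $\Gamma u=u$, and so $u_*\le u\le\lambda-|\xi|$.

Conversely, suppose $|\xi|+u_*\le\lambda<\infty$. From $\Gamma u_*=u_*$ we get $U(u_*\pm\xi)=u_*\pm\xi$. Put $a_0^\pm=\lambda$ and $a_n^\pm=U_n(u_*\pm\xi)$ for $n\ge1$. These sequences decrease to $u_*\pm\xi$.

The forecast $y_n=(a_n^+-a_n^-)/2$ therefore converges to $\xi$, and $\sum|y_n-y_{n-1}|\le\lambda-u_*\le\lambda$. So $\beta^y$ is a representation with $\|\beta^y\|_1\le\lambda$. ∎

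## 7. Examples

Throughout this section, $W$ is a real $(\mathcal F_t)$-Brownian motion.

### A. The exact threshold for $W_1$

It is shown in [3] that $W_1\in\mathcal R(p,p)$ for $p<2$, and that $W_1\notin\mathcal R(2,0)$. Theorem 1 gives a sharp dichotomy.

*If $\int_1^\infty\Phi(u)u^{-3}du<\infty$, then $\mathbb EI_\Phi(\beta^*)<\infty$. Otherwise every representation of $W_1$ has $I_\Phi(\beta)=\infty$ almost surely.*

*Proof.* The integral condition is unchanged by rescaling the argument of $\Phi$. It is equivalent to $\int_{[1,\infty)}r^{-1}\mu(dr)<\infty$, because $\int_r^\infty(u-r)u^{-3}du=1/(2r)$. By Theorem 1 and (6), it suffices to prove the dichotomy for $J_\Phi(m)$. Here $m_n=W_{t_n}$.

The supremum of a Brownian motion with drift $-r$ has mean $1/(2r)$. Time reversal and Doob's inequality thus give $\mathbb E\eta^m(r)\le\min(1/r,2)$. This proves the first half.

The events $E_n=\{|W_{t_{n+1}}-W_{t_n}|\ge6\cdot2^{-n/2}\}$ are independent and have the same positive probability. On $E_n$, one of $|\xi-m_n|$ and $|\xi-m_{n+1}|$ is at least $3\cdot2^{-n/2}$. So on $E_n$ we have $\eta^m(r)\ge1/r$ for all $r\in\Delta_n=[2^{n/2},2^{(n+1)/2})$. Hence
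$$J_\Phi(m)\ge\sum_{n\ge0}1_{E_n}\int_{\Delta_n}r^{-1}\mu(dr).$$
This is a.s. infinite when $\int_{[1,\infty)}r^{-1}\mu(dr)=\infty$. ∎

### B. Condition (1) can hold for one bounded martingale and fail for another

Take the Brownian filtration. Put
$$\ell(t)=1-\log(1-t),\qquad\gamma=\ell^{-1/2},\qquad Z_t=\int_0^t\sqrt{-\gamma'(s)}\,dW_s,\qquad\xi=1_{\{Z_1>0\}}.$$
The process $Z$ is continuous on $[0,1]$, and $Z_1$ is standard normal. So the forecast $y_n=1_{\{Z_{t_n}>0\}}$ is eventually equal to $\xi$, and $\xi\in\mathcal R(\infty,0)\subset\mathcal R(2,0)$. By [3, Theorem 3.1, item 5], the martingale $\mathbb E^{\mathbb Q}[\xi\mid\mathcal F_t]$ satisfies (1) for some $\mathbb Q\sim\mathbb P$.

Under $\mathbb P$ we have $M_t=\mathcal N(Z_t/\sqrt{\gamma(t)})$, where $\mathcal N$ is the standard normal distribution function. Itô's formula gives
$$d[M]_t=\frac1{4\pi}\,e^{-Z_t^2\sqrt{\ell(t)}}\,\frac{d\ell(t)}{\ell(t)}.$$
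Therefore
$$\int_0^1\frac{d[M]_t}{1-t}\ge\frac1{4\pi}\int_1^\infty\exp\Big(\ell-1-\sqrt\ell\,\max_tZ_t^2\Big)\frac{d\ell}\ell=\infty\quad\text{a.s.}$$
In the numbering of [3, Section 3], condition 4 does not imply condition 4′.

### C. With jumps, condition (1) is not sufficient

Let the filtration be generated by $W$ and an independent Poisson random measure $\Pi$ on $(0,1]\times(0,\infty)$ with Lebesgue intensity. Let $\beta^*$ be our representation of $W_1$. It is predictable, and $\mathbb E\|\beta^*\|_1<\infty$ by Example A. Put
$$N_t=\int_{(0,t]\times(0,\infty)}\operatorname{sgn}(\beta_s^*)\,1_{\{u\le|\beta_s^*|\}}\,\Pi(ds,du),\qquad L_t=\int_0^t\beta_s^*\,ds-N_t.$$
Then $L$ is a finite-variation martingale with finitely many jumps, all before time $1$. So its quadratic variation $[L]$ satisfies (1).

The forecast $(N_{t_n})$ is eventually constant, so $N_1\in\mathcal R(2,0)$. By Example A, $W_1\notin\mathcal R(2,0)$. Hence $L_1=W_1-N_1\notin\mathcal R(2,0)$.

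Examples B and C show that the equivalence of (a) and (c) in Theorem 3 fails at $q=0$ in both directions. The median criterion (2) remains valid there.

### D. The constant in Theorem 1 cannot be $1$

In the Brownian filtration, let $\varepsilon_n=\operatorname{sgn}(W_{t_n}-W_{t_{n-1}})$ and $\xi=\sum_{n\ge1}2^{-n-1}\varepsilon_n$. Then $\sum_{n\ge1}\varepsilon_n1_{(t_n,t_{n+1}]}$ is a representation bounded by $1$.

Suppose one representation minimized $\mathbb EI_\Phi$ for all costs $\Phi$. Taking $\Phi(u)=(u-1)^+$ shows that it is bounded by $1$. Taking $\Phi(u)=u^2$ shows, by [3, Theorem 2.1], that it equals the continuous process $\hat\beta$. But
$$\mathbb E\hat\beta_{t_n}^2\ge\sum_{k=1}^n4^{k-1}\,\mathbb E(M_{t_k}-M_{t_{k-1}})^2=\frac n{16},$$
which is a contradiction. The same example shows that the implication (a)⇒(b) of Theorem 3 fails for $p=q=\infty$.
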